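# Logarithmic onset and square-root saturation of quantum domain walls on the anisotropic triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive critical laws for the domain wall density of hard-core bosons on the anisotropic triangular lattice in the strong-coupling limit. Fits to Monte Carlo data had suggested an onset with exponent 1/4 and a logarithmic saturation. We show that neither holds in this limit. The density saturates at the predicted coupling, but with exponent exactly 1/2. The repulsion of dilute walls at spacing $\ell$ is at most $e^{-\pi\ell/\sqrt2+o(\ell)}$, which excludes any power-law onset at the predicted coupling. For walls that interact only by not crossing we prove a matching lower bound, so the constant $\pi/\sqrt2$ is exact and the onset is logarithmic. The same proof gives the exact constant $\pi$ for the frustrated transverse-field Ising model. With horizontal boson hopping the matching bound holds below a binding threshold, which we do not determine.

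---

Frustration allows hard-core bosons on the triangular lattice to order and to flow at the same time [1]. Spatial anisotropy makes this supersolid incommensurate [2]. Zhang, Hu, Pelster, and Eggert [3] explained the effect by quantum domain walls, each equivalent to two $xy$-chains, whose density $\rho$ sets the ordering wave vector $Q_x=\pi(2-\rho)$. They located the two phase boundaries analytically and fitted the interaction energies to quantum Monte Carlo data. In terms of the anisotropy $\eta$, the fits give $\rho\propto(\eta-\eta_{c1})^{1/4}$ at the onset and $1-\rho\propto1/|\ln(\eta_{c2}-\eta)|$ at saturation.

The repulsion of non-crossing quantum strings at spacing $\ell$ has remained controversial. Fits give $\ell^{-4}$ for the bosons [3] and $\ell^{-7.5}$ for the transverse-field Ising model [4]. For elastic strings, stretched exponentials [5,6] and a Gaussian [7] have been proposed. Closest to the present work, Wang and Zhang [8] obtained $\exp[-\pi^2\ell^2/(2\ln L)]$ for two pinned $xy$-strings of finite length $L$. That result assumes crossings are rare and does not extend to $L\to\infty$ at fixed $\ell$. A simple exponential is expected from the theory of wandering walls [9] and is proved for a single Gaussian surface between rigid barriers [10,11]. A stack of surfaces is recognized as a much harder problem [12].

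In this paper we treat the full stack of lattice walls in the thermodynamic limit, starting from

$$
H=\sum_{\langle ij\rangle}\Big[-t_{ij}\,(b_i^\dagger b_j+\text{h.c.})+V_{ij}\,(n_i-\tfrac12)(n_j-\tfrac12)\Big].\tag{1}
$$

The couplings are $t,V$ on horizontal bonds and $t',V'$ on diagonal bonds, with $\eta=V/V'$. After the thermodynamic limit we let $t'/V'\to0$ at fixed

$$
\mu=\frac{(\eta-1)V'}{2t'},\qquad \kappa=\lim\frac{t}{t'}\ge0 .\tag{2}
$$

The choice $t/t'=\eta$ of Ref. [3] means $\kappa=1$, and the boundaries predicted there lie at $\mu=-2/\pi$ and $\mu=2$.

In this limit every triangle holds one or two bosons. Horizontal bonds with unequal occupations form directed walls of density $\rho$ [13]. The other horizontal bonds, of density $\nu=1-\rho$, are the density pairs of Ref. [3]. Let $e(\rho)$ be the lowest hopping energy per site, in units of $t'$, among translation-invariant states that obey this triangle rule and have wall density $\rho$. The ground state minimizes $e(\rho)-\mu\rho$. The interaction energies $f$ of walls and $g$ of pairs are defined by

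$$
e=\rho\Big[-\frac2\pi+f(\rho)\Big]=\nu\,\big[-2+g(\nu)\big].\tag{3}
$$

We now state the results, which are derived in the Appendix.

Near saturation a pair hops by two sites along its row, and two touching pairs in adjacent rows can also move together. This second process is attractive, but it occurs only when it replaces a blocked hop. For $\kappa=1$ and all $0<\nu\le1$ we obtain

$$
\frac{\nu^2}{(1+\nu)(1+2\nu)}\le g(\nu)\le16\pi^2\nu^2 .\tag{4}
$$

Hence $\rho=1$ precisely when $\mu\ge2$, and for $0\le\mu\le2$

$$
\tfrac1{33}\sqrt{2-\mu}\;\le\;1-\rho\;\le\;\sqrt{6\,(2-\mu)} .\tag{5}
$$

The upper transition is therefore continuous, with the Pokrovsky–Talapov exponent 1/2 [14] in place of the fitted logarithm.

At low density we let each wall consist of $r$ chains. The bosons have $r=2$. Replacing the hopping in Eq. (1) by $-t'\sum_i(b_i+b_i^\dagger)$ gives the transverse-field Ising model of Ref. [4], with $r=1$. For both models and every $\kappa$,

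$$
f(\rho)\le\exp\Big[-\frac{\pi/\sqrt r-o(1)}{\rho}\Big]\qquad(\rho\to0).\tag{6}
$$

With $\delta=\mu+2/\pi$, which is proportional to $\eta-\eta_{c1}$, it follows that

$$
\rho\ge\frac{\pi/\sqrt r-o(1)}{\ln(1/\delta)}\qquad(\delta\to0^+).\tag{7}
$$

This rules out the power laws of Refs. [3,4] as asymptotic laws at strong coupling.

Our main result is that these bounds are sharp when the walls interact only by not crossing. This is the case for the Ising model and for the bosons at $\kappa=0$. Then $f>0$ and

$$
\lim_{\rho\to0}\rho\,\ln f(\rho)=-\frac{\pi}{\sqrt r}.\tag{8}
$$

The walls enter continuously, exactly at $\mu=-2/\pi$, with

$$
\rho=\frac{\pi/\sqrt r+o(1)}{\ln(1/\delta)} .\tag{9}
$$

The constant has a simple origin. Suppressing the fluctuations of a wall beyond a length $\xi$ costs about $\xi^{-2}$ per row. Neighbors then touch with probability $\exp[-\pi^2\ell^2/(2r\ln\xi)]$, which for $r=1$ is the factor of Ref. [8] with $\xi$ in place of $L$. The two costs balance at $\ln\xi=\pi\ell/(2\sqrt r)$. The hard part of the proof is to show that no state does better.

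Equation (8) also suggests why the fits worked. Ignoring prefactors, the local exponent $d\ln f/d\ln\rho$ is $\pi/(\sqrt r\rho)$. It equals 4 at $\rho\approx0.56$ for the bosons and 7.5 at $\rho\approx0.42$ for the Ising model.

Horizontal hopping lets two touching walls move together and thus adds a contact attraction. Let $\kappa_c$ be the supremum of those $\kappa$ for which the walls do not bind, meaning $f_\kappa\ge0$ at all densities. As a minimum of linear functions, $f_\kappa$ is concave in $\kappa$, so

$$
f_\kappa(\rho)\ge(1-\kappa/\kappa_c)\,f_0(\rho)\qquad(\kappa<\kappa_c).\tag{10}
$$

Equations (8) and (9) therefore hold unchanged for all $\kappa<\kappa_c$. The repulsion observed in Ref. [3] suggests $\kappa_c>1$, but we have proved no positive lower bound on $\kappa_c$. At $\kappa=1$, Eqs. (8) and (9) are thus conditional. Equations (4)–(7) are unconditional, and the onset lies in $-1\le\mu\le-2/\pi$.

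In summary, we have replaced the two fitted interaction laws of the domain wall theory by derived ones. The power law belongs to the saturation transition, and the logarithm belongs to the onset of non-crossing walls, where its coefficient is now known exactly. Corrections at finite $t'/V'$ and the value of $\kappa_c$ remain open.

## Appendix

We first reduce Eq. (1) to walls and pairs. We then derive Eq. (4), Eq. (6), and the lower bound in Eq. (8), and finally convert them into density laws. The symbol $C$ denotes constants that may change from line to line.

### Strong-coupling limit

By a ground state we mean a translation-invariant state of the infinite lattice with minimal energy per site. In units of $t'$ and up to a constant, this energy is

$$
\frac{V'}{2t'}\,n_\triangle+(\text{hopping energy})-\mu\rho ,
$$

where $n_\triangle$ is the number of empty or full triangles per site. Comparison with any state obeying the triangle rule gives $n_\triangle=O(t'/V')$. The first term is non-negative, so every limit point of ground states obeys the rule and minimizes $e(\rho)-\mu\rho$.

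Mixing states shows that $e$ is convex. Every allowed move needs a wall and a pair, so $e(0)=e(1)=0$ and $f$ is bounded below. Consequently $f$ and $g$ are non-decreasing.

Consider the zigzag joining two adjacent rows. The rule forbids two consecutive zigzag bonds with equal ends. Each such bond therefore links two unequal horizontal bonds, one in each row, displaced by $\pm\frac12$. These links form non-intersecting walls $x_j(y)$, and any family of such walls defines an allowed configuration [13]. The remaining horizontal bonds, the pairs, alternate between the two rows. Thus pairs in adjacent rows interlace, and we say they touch when their distance is $\frac12$.

Flipping two neighboring sites preserves the rule exactly when their occupations differ and the eight surrounding sites alternate. Reading off the horizontal bonds gives two kinds of move:

- A horizontal hop moves one pair by $\pm2$. Equivalently, it shifts two touching walls together in one row.
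- A diagonal hop moves two touching pairs together by $\pm1$. Equivalently, it shifts one wall by one spacing in two consecutive rows.

In the Ising model a flip shifts one wall in one row. We represent the steps $s_y=x(y+1)-x(y)=\pm\frac12$ by spins. The moves of a single wall are then generated by

$$
H_{\rm w}=-\sum_y\big(S^+_yS^-_{y+r}+\text{h.c.}\big).\tag{11}
$$

These are $r$ free-fermion chains with ground-state energy $-2/\pi$ per step [3]. An open piece of $M$ steps has energy at least $-2M/\pi$, since copies of it form a trial state for the infinite wall.

### Density pairs

Let $\kappa=1$. For the upper bound, confine one pair to each of the sets

$$
(4n-3)(i+y/2)+\{0,2,\dots,2n-2\},\qquad i\in\mathbb Z,
$$

in row $y$. Interlacing is automatic, and $\nu=1/(4n-3)$. The lowest standing wave in each set has energy $-2\cos[\pi/(n+1)]$, so $g\le\pi^2/(n+1)^2$. For general $\nu$, take the largest $n$ with $4n-3\le1/\nu$. Then $n+1>1/(4\nu)$, and monotonicity gives $g\le16\pi^2\nu^2$.

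For the lower bound, take any state of pair density $\nu$ and measure the occupations on the frame of an $L\times L$ window. This leaves the hopping energy inside unchanged. Inside, the Hamiltonian is $-A$, where $A$ is the adjacency matrix of the allowed configurations $c$.

Give each of the $N_p$ pairs a left and a right slot. The right slot of a pair $p$ is filled if $p$ can hop by $+2$, or if it can move by $+1$ together with a touching pair on its right. At most one such move exists: one touching pair blocks the hop, and two touching pairs block everything. Left slots are defined in the same way. Every move fills exactly one slot, so

$$
\langle\psi|2N_p-A|\psi\rangle=\sum_{\{c,c'\}}|\psi_c-\psi_{c'}|^2+\sum_cN_{\rm empty}(c)\,|\psi_c|^2 .\tag{12}
$$

Here the first sum runs over moves and $N_{\rm empty}$ counts empty slots. Write the right side as $\sum_p\mathcal E_p$, where $\mathcal E_p$ contains the hops of $p$, the joint moves in which $p$ is the left partner, and the empty slots of $p$.

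With all other pairs fixed, $p$ ranges over an interval $[a,b]$ of width $w=b-a$. Its hops form one path for each parity. Call a path anchored if $p$ has an empty slot at one end. On an anchored path of $n$ vertices, let $\mathcal E$ be the sum of the edge terms and the anchor term. The Cauchy–Schwarz inequality gives $|\psi_i|^2\le i\,\mathcal E$ at the $i$-th vertex from the anchor, hence

$$
\mathcal E\ge\frac{2}{n(n+1)}\sum_i|\psi_i|^2 .
$$

Any path ending at $a+1$ or $b-1$ is anchored. The only other case is the path $a,a+2,\dots,b$ for even $w$. If the right slot at $b$ is empty, this path is anchored too. Otherwise a joint move takes $p$ to $b+1$, where its range is $[a,b+1]$. We then continue the path through $b+1,b-1,\dots,a+1$, which yields an anchored path with $w+2$ vertices.

A given continuation serves at most two paths, because $p$ has only two possible partners on its right. We have thus covered all configurations by anchored paths with $n\le w+2$, using each term of $\mathcal E_p$ at most twice. Therefore

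$$
\mathcal E_p\ge\sum_c\frac{|\psi_c|^2}{[w_p(c)+2][w_p(c)+3]} .\tag{13}
$$

By interlacing, the ranges of the pairs in one row are disjoint. The mean of $w_p+1$ is therefore at most $1/\nu$ as $L\to\infty$. Jensen's inequality turns Eq. (13) into the lower bound in Eq. (4).

### Trial state for dilute walls

We use the half-filled ground state of a very long open chain with alternating hoppings $1\pm\lambda$ and strong bonds at its ends. Its energy per site in the uniform chain is

$$
-\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{\cos^2q\;dq}{\sqrt{\cos^2q+\lambda^2\sin^2q}}=-\frac2\pi+O(\lambda^2\ln\lambda^{-1}).
$$

The reduced density matrix on one side of a bulk cut is known exactly; see Eq. (41) of Ref. [15]. It is a free-fermion Gibbs state with levels $2n\varepsilon$ for a cut at a strong bond and $(2n-1)\varepsilon$ for a cut at a weak bond, where $n\in\mathbb Z$. Here $\varepsilon=\pi\mathbf K(\sqrt{1-k^2})/\mathbf K(k)$, $k=(1-\lambda)/(1+\lambda)$, and $\mathbf K$ is the complete elliptic integral. Thus $\varepsilon\simeq\pi^2/\ln\lambda^{-1}$ for $\lambda\to0$.

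By Jacobi's triple product, the excess particle number $h$ on one side has the law $P(h)\propto e^{-\varepsilon h^2}$ on the integers or half-integers. For small $\varepsilon$ this gives $\langle e^{zh}\rangle\le2e^{z^2/4\varepsilon}$ for all real $z$.

Build $\ell$ independent walls $x_j(y)=j\ell+u_j(y)$, $j=1,\dots,\ell$, from $r$ such chains each. Then $u_j(y)$ is a sum of $r$ independent variables $h$. By the exponential Chebyshev inequality, the event that $|u_j(y)|$ or $|u_j(y)-u_{j\pm1}(y)|$ is at least $\ell-1$ has probability at most

$$
p=C\exp\big[-\varepsilon(\ell-1)^2/(2r)\big].\tag{14}
$$

Fix $0<\gamma<1$ and choose

$$
\ln\lambda^{-1}=(1-\gamma)\frac{\pi\ell}{2\sqrt r},\qquad M=\lceil\lambda^{-2}\rceil .
$$

Then $p=\lambda^{2/(1-\gamma)^2+o(1)}$, so $\ell Mp\to0$ as $\ell\to\infty$.

Consider a bulk block of rows $0,\dots,M$. Let $\Pi$ project onto configurations in which the walls do not intersect and all $|u_j|\le\ell$ in this block. A union bound gives $\langle\Pi\rangle\to1$. Let $D=\sum_j(H_{{\rm w},j}+2M/\pi)$, with hops restricted to the block. Then $D\ge0$ and $\langle D\rangle\le C\ell^2$.

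A hop that leaves the range of $\Pi$ connects two configurations which both belong to the event in Eq. (14), at a row changed by the hop. Using $(1-\Pi)D(1-\Pi)\ge0$, we obtain

$$
\langle\Pi D\Pi\rangle\le\langle D\rangle+2\,|\langle\Pi D(1-\Pi)\rangle|\le C\ell^2+C\ell Mp .\tag{15}
$$

Both $D$ and $\Pi$ conserve the steps outside the block. Hence some normalized block state with fixed endpoints lies in the range of $\Pi$ and has $\langle D\rangle\le C\ell^2$. Taking absolute values of its amplitudes does not raise its energy.

Repeat this state horizontally with period $\ell(\ell+2)$, alternate it vertically with its mirror image, and average over translations. All omitted hops, including the horizontal ones, contribute non-positive energy. Thus

$$
f\Big(\frac1{\ell+2}\Big)\le\frac{C\ell}{M}\le C\ell\,e^{-(1-\gamma)\pi\ell/\sqrt r}.
$$

Since $f$ is monotone and $\gamma$ is arbitrary, Eq. (6) follows.

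### Lower bound for dilute walls

Now let Eq. (11) generate all moves. Fix $\gamma$ such that $1/\gamma$ is an integer larger than 6. Constants may depend on $\gamma$, but not on $\rho$ or $M$. Put $\ell=1/\rho+1$ and $R=(1+\gamma)\ell+1$. We show that for all sufficiently large $M=rm$, with $m$ a multiple of 4,

$$
f(\rho)\le M^{-2}\quad\Longrightarrow\quad R\ge(1-6\gamma)\frac{2\sqrt r}{\pi}\ln M .\tag{16}
$$

For small $\rho$, the smallest $M$ that violates the right-hand inequality then satisfies $f>M^{-2}$. Letting $\rho\to0$ and then $\gamma\to0$ gives the lower bound in Eq. (8). Monotonicity gives $f>0$ at all densities.

To prove Eq. (16), suppose that its left side holds and its right side fails.

*Two walls.* Take a state attaining $e(\rho)$. Measure the frame of a rectangle with rows $0,\dots,2M$ and very large width. For each outcome, and each two neighboring walls that start too far inside to reach the sides, form the reduced state of their steps. Mix these states with weights proportional to the probability of the outcome.

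Forbidden configurations have zero amplitude, so constrained hops and free $xy$-terms have equal expectation values. By translation invariance we obtain a state of $2r$ free chains in which every bond has mean energy at most $-2/\pi+2M^{-2}$. The distance $d(y)$ between the two walls is positive and has mean at most $\ell$. Its initial value $d(0)$ is a classical label.

*Closing the chains into rings.* A sharp cut would cost an energy of order one, which is too much, so we cut smoothly. Let $\chi(s)$ equal $\sin\pi s$ on $[0,\frac12]$, $1$ on $[\frac12,1]$, $\cos\pi(s-1)$ on $[1,\frac32]$, and $0$ elsewhere. Put $\chi_x=\chi(x/m)$. For each chain, with Jordan–Wigner fermions $c_x$, the operators

$$
\tilde c^{\,\pm}_x=\sum_n(\pm1)^n\chi_{x+nm}\,c_{x+nm}
$$

are canonical fermions on a periodic or antiperiodic ring of $m$ sites. In the sum of the two ring Hamiltonians $\tilde H^\pm$ the long-range terms cancel:

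$$
\tfrac12(\tilde H^++\tilde H^-)=-\sum_x\chi_x\chi_{x+1}\,(c_x^\dagger c_{x+1}+\text{h.c.})\equiv H_\chi .\tag{17}
$$

The ground-state energy of $\tilde H^-$ is $E_-=-2/\sin(\pi/m)$, and that of $\tilde H^+$ is $-2\cot(\pi/m)>E_-$. Summing over the chains, define $\hat G=\sum(H_\chi-E_-)$ and $G=\sum(\tilde H^--E_-)$. Then $\hat G\ge G/2\ge0$. Since $\sum_x\chi_x\chi_{x+1}=m-O(1/m)$, we have $\langle\hat G\rangle\le C/m$.

*Bounding the distance.* Let $\bar d=\sum_y\alpha_yd(y)$, where the probability weights $\alpha_y$ sample a fixed smooth bump supported in $M/2<y<M$. Choose Lipschitz functions $\phi_1,\phi_2$ of $\bar d$ with $\phi_1^2+\phi_2^2=1$, such that $\phi_1=1$ for $\bar d\le R-1$ and $\phi_1=0$ for $\bar d\ge R$.

Each of the $O(m)$ hops changes $\bar d$ by $O(1/m)$. Its matrix element in $\sum_i\phi_i\hat G\phi_i$ is multiplied by $1-\frac12\sum_i(\Delta\phi_i)^2=1-O(m^{-2})$. Hence $\langle\phi_1\hat G\phi_1\rangle\le C/m$. Markov's inequality gives $\langle\phi_1^2\rangle\ge\gamma/(1+\gamma)$.

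Apply $\phi_1$, normalize, restrict to the antiperiodic rings, and select a pure component with at most the mean energy. The steps between rows $M/2$ and $M$ are unchanged, because $\tilde c^{\,-}_x=c_x$ there. We obtain a unit vector $\psi$ with $\langle G\rangle\le C/m$, all of whose configurations satisfy

$$
\bar d-d(y)\le R\qquad(M/2\le y\le M).\tag{18}
$$

The left side depends only on the ring occupations. It remains to show that no such vector exists.

*Bosonization.* Label the right- and left-moving levels of each ring by half-integers $n$, $|n|<m/4$, counted from the Fermi points. Let $\mathcal N$ be the sum of $|n|$ over all particles and holes. Since $2\sin(2\pi|n|/m)\ge8|n|/m$, we have $\langle\psi|\mathcal N|\psi\rangle\le C_1$ with $C_1$ independent of $M$. The component $\psi_0$ of $\psi$ with $\mathcal N\le2C_1$ has $\|\psi_0\|^2\ge\frac12$.

Extend each branch to all $n$ by adding filled and empty levels. The enlarged space is exactly a boson Fock space times integer charges $Q$ [16], with

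$$
\mathcal N=\sum_{\rm branches}\Big(\sum_{k\ge1}k\,a_k^\dagger a_k+\frac{Q^2}2\Big).
$$

In this space the $k$-th density mode of a chain is $\sqrt k\,(a_{{\rm R}k}+a_{{\rm L}k}^\dagger)$, up to phases. For $|k|<m/8$ it agrees with the lattice density mode on all states with $\mathcal N\le m/8$, because no allowed transition reaches the end of a branch.

Let $\varphi$ be an even probability kernel sampling a smooth bump of width $M^\gamma$. Let $B$ be the middle third of the rows $[M/2,M]$. For $y\in B$, Eq. (18) implies $Z_y\equiv\bar d-(\varphi*d)(y)\le R$.

Let $\sigma_k=\sum_ye^{-2\pi iky/M}(s'_y-s_y)$ be the modes of the step difference of the two walls on the ring, and put $\theta=2\pi y/M$. Summation by parts gives

$$
Z_y=\sum_kF_k\,\sigma_k,\qquad F_k=\frac{\hat\alpha_k-\hat\varphi_k\,e^{ik\theta}}{M\,(e^{2\pi ik/M}-1)}\quad(k\ne0),\tag{19}
$$

where $\hat\alpha_k=\sum_y\alpha_ye^{2\pi iky/M}$ and likewise for $\varphi$. For all $|k|\le M/2$ we have $|F_k|\le C/(1+|k|)$. By smoothness, dropping the modes with $|k|>M^{1-\gamma/2}$ changes $Z_y$ by less than 1 in norm.

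Split the rest as $Y_0+Y_1+\dots+Y_J$, with $J=1/\gamma-3$. For $j\ge1$ the term $Y_j$ contains the band $M^{j\gamma}<|k|\le M^{(j+1)\gamma}$, and $Y_0$ contains all other retained modes. Let $\mathcal N_b\le\mathcal N$ be the part of $\mathcal N$ carried by the band bosons. For large $M$ the state $\psi_0$ contains none of them.

Within the bands, $F_k=-e^{ik\theta}[1+O(M^{-2\gamma})]/(2\pi ik)$, and in the vacuum $\langle\sigma_k\sigma_{-k}\rangle=2r|k|$. Thus in the band vacuum the $Y_j$ with $j\ge1$ are independent Gaussian fields. At angular distance $\Delta\theta$ and imaginary time $\tau$, generated by $\mathcal N_b$, their covariances are

$$
\Gamma_j=\frac r{\pi^2}\sum_{M^{j\gamma}<k\le M^{(j+1)\gamma}}\frac{\cos(k\Delta\theta)+O(M^{-2\gamma})}{k}\,e^{-k\tau}.\tag{20}
$$

In particular, each has variance $v=(r\gamma/\pi^2)\ln M+o(1)$.

*A test operator.* We adapt the multiscale second-moment method used for maxima of Gaussian fields [17]. Choose smooth functions $0\le\vartheta,\zeta\le1$. Here $\vartheta\ne0$ is supported in $[0,1]$, while $\zeta$ is supported in $[-1,1]$ and equals 1 near 0. Put $z=(1-\gamma)\gamma\,(2\sqrt r/\pi)\ln M$ and

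$$
O=\frac1{|B|}\sum_{y\in B}\zeta_y\Phi_y,\qquad
\zeta_y=\zeta\Big(\frac{Y_0}{\gamma\ln M}\Big),\qquad
\Phi_y=\prod_{j=1}^J\frac{\vartheta(Y_j-z)}{p_j}.\tag{21}
$$

The normalization $p_j$ is the Gaussian mean of $\vartheta(Y_j-z)$, so that

$$
p_j=e^{-z^2/2v}M^{o(1)}=M^{-2(1-\gamma)^2\gamma+o(1)} .
$$

On the support of the $y$-th term, $Z_y\ge Jz-\gamma\ln M-1$. This exceeds $R$, because the right side of Eq. (16) fails. Hence $O\psi=0$.

Acting on $\psi_0$, the lattice operator $O$ may be replaced by its bosonic version. To see this, write $O$ as a Fourier superposition of operators $e^{iY}$ with $Y=\sum_j\xi_jY_j$. The total weight is at most a power of $M$, and the weight of $|\xi|>M^{\gamma/16}$ is smaller than any power.

Each factor $Y$ raises $\mathcal N$ by at most $M^{1-\gamma/2}$. Thus $Y^n\psi_0$ is the same in both versions for $n\le n_0=\lfloor M^{\gamma/4}\rfloor$. The bound on $F_k$ gives

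$$
\|Y^n\psi_0\|\le\big(C|\xi|\sqrt{n\ln M}\big)^n .\tag{22}
$$

In either version the Taylor remainder of $e^{iY}\psi_0$ is at most $\|Y^{n_0}\psi_0\|/n_0!$. For $|\xi|\le M^{\gamma/16}$ this is smaller than any power of $M$, which justifies the replacement.

Equation (22) with $n=1$ also shows that $\|(1-\zeta_y)\psi_0\|\to0$. Therefore

$$
0=\langle\psi|O|\psi_0\rangle=\|\psi_0\|^2+\langle\psi|\Xi\rangle+o(1),\qquad
\Xi=\frac1{|B|}\sum_y\zeta_y(\Phi_y-1)\,\psi_0 .\tag{23}
$$

The vector $\Xi$ is orthogonal to the band vacuum, and $\zeta_y$ does not act on the band bosons. The Cauchy–Schwarz inequality gives

$$
|\langle\psi|\Xi\rangle|^2\le C_1\langle\Xi|\mathcal N_b^{-1}|\Xi\rangle
\le\frac{C_1}{|B|^2}\sum_{y,y'}\int_0^\infty\! d\tau\,\Big|\big\langle\Phi_y\,e^{-\tau\mathcal N_b}\,\Phi_{y'}\big\rangle_{\rm vac}-1\Big| .\tag{24}
$$

*The second moment.* The correlator in Eq. (24) is a product over bands. Each factor is at most $1/p_j$. It also equals $1+O(\Gamma_j)$ when $|\Gamma_j|\le1$, as follows from the bivariate Gaussian density on $[z,z+1]^2$ and $z/v=O(1)$.

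For $\tau\ge1$, Eq. (20) gives $|\Gamma_j|\le Ce^{-M^\gamma\tau}\ln M$, so this region contributes $o(1)$.

For $\tau<1$, put $s=\max(|\Delta\theta|,\tau)$. Abel summation in Eq. (20) gives

$$
|\Gamma_j|\le CM^{-j\gamma}/s+CM^{-2\gamma}\ln M .
$$

The $j$-th factor is therefore $1+o(1)$ whenever $s\ge s_j\equiv M^{-j\gamma+\gamma^2/2}$. In particular, the region $s\ge s_1$ contributes $o(1)$.

Elsewhere, let $j\ge1$ be the largest index with $s<s_j$. This region has weight at most $Cs_j^2$, and only the first $j$ factors can be large. Its contribution is at most

$$
M^{-2j\gamma+\gamma^2}\,M^{2(1-\gamma)^2j\gamma+o(1)}\le M^{-\gamma^2+o(1)} .
$$

Thus $\langle\psi|\Xi\rangle\to0$, and Eq. (23) contradicts $\|\psi_0\|^2\ge\frac12$. This proves Eq. (16).

### Density near the transitions

At saturation, put $\delta'=2-\mu$. The pair density minimizes $\nu[g(\nu)-\delta']$. For $\delta'\le0$, Eq. (4) forces $\nu=0$. For $0<\delta'\le2$ the minimum is negative, so $\nu^2/6\le g(\nu)\le\delta'$. The trial value $\nu_*=\sqrt{\delta'/48}/\pi$ shows that the minimum is at most $-\frac23\delta'\nu_*$. Since $g\ge0$, this requires $\nu\ge\frac23\nu_*>\sqrt{\delta'}/33$, which completes Eq. (5).

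At the onset, the wall density minimizes $\rho[f(\rho)-\delta]$. If $f$ is negative somewhere, the minimizer stays away from zero as $\delta\to0^+$, and Eq. (7) holds trivially. Otherwise take

$$
\rho_*=\frac{(1-\gamma)\,\pi}{\sqrt r\,\ln(1/\delta)},
$$

for which Eq. (6) gives $f(\rho_*)=o(\delta)$. The minimum is then at most $-[1-o(1)]\,\delta\rho_*$ and at least $-\delta\rho$. This gives Eq. (7).

If moreover $f>0$ and Eq. (8) holds, then $\rho=0$ for $\delta\le0$. For $\delta>0$ the minimizer obeys $f(\rho)\le\delta$, which supplies the upper bound in Eq. (9).

Finally, at $\kappa=1$ the hopping is isotropic. Equation (12) then bounds the hopping energy per site below by $-2\nu_i$ for each lattice direction $i$, where $\nu_i$ is the density of bonds with equal ends in that direction. Every triangle has one such bond, so the two diagonal densities add up to $\rho$. Hence $e(\rho)\ge-\rho$, and there are no walls for $\mu<-1$.
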